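\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\title{The JSJ tree of a Coxeter group and a decidable quasi-isometry problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The JSJ tree of cylinders over $2$-ended subgroups is a quasi-isometry invariant which, for hyperbolic groups, is Bowditch's JSJ tree. Our main result reads this tree off the Coxeter matrix of every $1$-ended Coxeter group, in polynomial time. Such a description was previously known for $2$-dimensional right-angled groups. As an application we show that the quasi-isometry problem is decidable for the Coxeter groups which split as graphs of virtually free groups over virtually cyclic subgroups. These groups may have rigid vertices and need not be hyperbolic.
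\end{abstract}

\maketitle

\section{Introduction}

This paper determines the canonical JSJ tree over $2$-ended subgroups of an arbitrary $1$-ended Coxeter group, and applies it to the quasi-isometry problem. We state the results first, and then compare them with earlier work.

Let $(W,S)$ be a Coxeter system with $S$ finite. Its \emph{defining graph} $\G$ has vertex set $S$, and an edge labelled $m(s,t)$ between distinct $s$ and $t$ whenever the order $m(s,t)$ of $st$ is finite. For $X\subseteq S$ we write $W_X=\langle X\rangle$, and $X^\perp$ for the set of elements of $S\setminus X$ commuting with all of $X$. The set $X$ is \emph{spherical} if $W_X$ is finite. It \emph{separates} $s$ from $t$ if these lie in different components of $\G\setminus X$. A \emph{pair} is a set $p$ of two non-adjacent vertices, and we put $N(p)=p\cup p^\perp$.

Dani and Thomas~\cite{DT} described Bowditch's JSJ tree~\cite{Bow} in terms of $\G$ when $W$ is right-angled and hyperbolic and $\G$ has no triangles. Edletzberger~\cite{Ed} corrected their description, by accounting for splittings over $D_\infty\times\Z/2$, and removed the assumption of hyperbolicity. She uses the JSJ tree of cylinders of Guirardel and Levitt~\cite{GLcyl}, which we denote by $\cT$ and recall in Section~\ref{sec:jsj}. The problem of allowing triangles is raised in all of \cite{DT}, \cite[Question~5.17]{Dani} and \cite{Ed}. We allow triangles and arbitrary labels, and assume only that $W$ is $1$-ended.

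\begin{definition}\label{def:main}\leavevmode
\begin{enumerate}
\item A \emph{cut} is a set $p\cup F$ which separates some two vertices of $\G$, where $p$ is a pair and $F\subseteq p^\perp$ is spherical. We then call $p$ a \emph{cut pair}.
\item A cut pair is \emph{uncrossed} if no cut separates its two vertices, and \emph{crossed} otherwise. A cut is uncrossed if its pair is.
\item A \emph{block} is a maximal subset of $S$ no two of whose elements are separated by an uncrossed cut. A block $B$ is \emph{principal} unless it contains exactly one uncrossed cut pair $p$ and $B\subseteq N(p)$.
\item The \emph{torso} $\Delta_B$ of a block $B$ is the subgraph of $\G$ induced on $B$, together with a \emph{virtual edge} for each uncrossed cut pair in $B$.
\item A block $B$ is \emph{polygonal} if $B=A\sqcup F$, where $F\subseteq A^\perp$ is spherical, $\Delta_B$ induces a cycle on $A$, and $W_A$ is not virtually abelian.
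\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
Let $W$ be a $1$-ended Coxeter group. Form the graph whose vertices are the uncrossed cut pairs $p$ and the principal blocks $B$, with an edge $(p,B)$ whenever $p\subseteq B$. This graph is a tree, and $\cT$ is the Bass--Serre tree of the tree of groups over it with
\[
\text{vertex groups } W_{N(p)} \text{ and } W_B, \qquad \text{edge groups } W_{B\cap N(p)}.
\]
The pairs $p$ give the cylinder vertices. A principal block gives a hanging vertex if and only if it is polygonal. If $B$ is not polygonal and $W$ is not virtually $\Z^2$, then $W_B$ is elliptic in every splitting of $W$ over virtually cyclic subgroups.
\end{thm}

We prove this in Section~\ref{sec:main}. Corollary~\ref{cor:bowditch} spells out Bowditch's tree, with its valences, for every $1$-ended hyperbolic Coxeter group which is not cocompact Fuchsian. Although there may be exponentially many cuts, we also obtain:

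\begin{cor}\label{cor:algorithm}
The tree of groups in Theorem~\ref{thm:main}, and the kinds of its vertices, can be computed from the Coxeter matrix in polynomial time.
\end{cor}

We give applications in Section~\ref{sec:applications}. Let $\cV$ be the class of Coxeter groups which act on a tree with virtually cyclic edge stabilisers and virtually free vertex stabilisers. (Finite groups count as both.) For example, subdivide every edge of a loopless multigraph at least once and label the result arbitrarily. The group so defined is in $\cV$: it splits over the infinite dihedral groups generated by the ends of the original edges. The class also contains the groups classified in \cite[Theorem~1.4 and Appendix~B]{DT}.

\begin{thm}\label{thm:decidable}
There is an algorithm which, given the Coxeter matrices of two groups in $\cV$, decides whether they are quasi-isometric. If both groups are $1$-ended and hyperbolic, it also decides whether their boundaries are homeomorphic.
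\end{thm}

The algorithm tests a complete criterion, Theorem~\ref{thm:classification}. Its two questions can have different answers, even for groups of the kind considered in~\cite{DT}; see Example~\ref{eg:prism}. We do not solve the quasi-isometry problem for all Coxeter groups, since we have no way to compare rigid vertex groups that are not virtually free.

We now discuss related work. Our basic tool is the fixed point argument of Mihalik and Tschantz~\cite{MT}. Mihalik~\cite{Mih} used it to construct a visual JSJ decomposition of any Coxeter group over virtually abelian subgroups, and described its orbifold vertex groups. Propositions~\ref{prop:blocks} and~\ref{prop:flexible} are analogues of his results for $2$-ended subgroups, proved here in the manner of Tutte's decomposition of a $2$-connected graph. Mihalik's decomposition is unique only up to conjugacy of vertex groups, and he does not identify a canonical tree. Uncrossed cuts appear in the triangle-free setting in~\cite{Ed}, and related fixed point arguments appear in Fioravanti's proof of the Twist Conjecture~\cite{Fio}. Barrett~\cite{Bar} showed that Bowditch's tree is computable for all hyperbolic groups.

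The classifications in \cite[Theorem~1.4]{DT}, \cite{HST} and \cite{Ed} concern groups without rigid vertices. When cylinder stabilisers are $2$-ended, Cashen and Martin~\cite{CMar} reduce classification to relative problems for the vertex groups, using stretch factors. Cashen and Macura~\cite{CMac} proved that a rigid free vertex group has a canonical model, so that its relative problem becomes one about isometries of infinite cube complexes. Shepherd and Woodhouse~\cite{SW} proved commensurability results for such groups. Theorem~\ref{thm:classification} follows the scheme of~\cite{CMar}, with a density condition at the cylinders as in~\cite{Ed}. The main new step towards Theorem~\ref{thm:decidable} is an effective form of the Cashen--Macura theorem, together with an algorithm for the relative problem (Section~\ref{sec:rigid}).

\section{Background}

\subsection{Coxeter groups}

We use the following facts from~\cite{Davis}.
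\begin{enumerate}[(C1)]
\item Each $W_X$ is isometrically embedded in $W$, and $W_X\cap W_Y=W_{X\cap Y}$ (Section~4.1).
\item $W_X$ is $2$-ended if and only if $X=p\cup F$ with $p$ a pair and $F\subseteq p^\perp$ spherical (Theorem~8.7.3). Then $p$ is the only pair in $X$, and $W_p$ has finite index in $W_X$.
\item If $W$ is $1$-ended, no spherical set separates two vertices (Theorem~8.7.2).
\item If $W$ acts properly and cocompactly on $\HH^2$, then $S=A\sqcup F$ with $F\subseteq A^\perp$ spherical and $\G$ inducing a cycle on $A$ (Theorem~10.9.2; see \cite[Appendix~A]{DT}).
\end{enumerate}

\begin{lemma}\label{lem:comm}
Let $p$ be a pair, $X\subseteq S$ and $g\in W$. Then $W_X\cap gW_pg^{-1}$ is infinite if and only if $p\subseteq X$ and $g\in W_XW_{N(p)}$. In particular, the commensurator of $W_p$ is $W_{N(p)}$, and distinct pairs generate groups with no commensurable conjugates.
\end{lemma}

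\begin{proof}
Let $d$ be the shortest element of $W_XgW_p$. By Kilmoyer's theorem, $W_X\cap dW_pd^{-1}$ is generated by $X\cap dpd^{-1}$ (see \cite[Section~2]{Mih}). If it is infinite, then $dpd^{-1}\subseteq X$. Since $W_p$ is infinite and irreducible, an element conjugating $p$ into $S$ lies in $W_{N(p)}=W_p\times W_{p^\perp}$, by a theorem of Deodhar (\cite{Deo}; see \cite[Section~3.1]{Kra}). Hence $g\in W_XW_{N(p)}$ and $W_p\le W_X$. The converse is clear.
\end{proof}

\subsection{Splittings}

A \emph{tree decomposition} of $\G$ is a finite tree $D$ with a \emph{bag} $S_u\subseteq S$ at each vertex $u$, such that each edge of $\G$ lies in a bag, and the bags containing any given $s\in S$ form a nonempty subtree. Then $W$ is the fundamental group of the tree of groups with vertex groups $W_{S_u}$ and edge groups $W_{S_u\cap S_v}$~\cite{MT}. For an edge $uv$ of $D$, the set $S_u\cap S_v$ separates any two vertices outside it which occur on opposite sides of $uv$.

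From now on, a \emph{splitting} is an action on a simplicial tree without inversions and with virtually cyclic edge stabilisers. A subgroup is \emph{elliptic} if it fixes a vertex, and \emph{universally elliptic} if it is elliptic in every splitting. A splitting is universally elliptic if its edge stabilisers are. One splitting \emph{dominates} another if its vertex stabilisers are elliptic in the other.

\subsection{The JSJ tree of cylinders}\label{sec:jsj}

Let $G$ be finitely presented and $1$-ended. A \emph{JSJ tree} is a minimal universally elliptic splitting $T$ which dominates all universally elliptic splittings. One exists~\cite{GL}, and its edge stabilisers are $2$-ended. A \emph{cylinder} of $T$ is the union of all edges whose stabilisers lie in one commensurability class; it is a subtree. The \emph{tree of cylinders} $\cT$ has a vertex for each cylinder and a vertex for each vertex of $T$ lying in at least two cylinders, with adjacency given by containment. If $T$ is a point we put $\cT=T$. The tree $\cT$ does not depend on $T$~\cite{GLcyl}.

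A non-cylinder vertex is \emph{hanging} if its stabiliser is not virtually abelian and acts properly and cocompactly on a convex set $\Omega\subseteq\HH^2$ bounded by (possibly no) complete geodesics, so that the incident edges correspond equivariantly and bijectively to the components of $\partial\Omega$. Otherwise it is \emph{rigid}. The stabiliser of a rigid vertex is universally elliptic or virtually $\Z^2$ \cite[Chapter~6]{GL}. For a vertex or edge $x$ of $\cT$, let $G[x]$ be the corresponding coset of a vertex or edge group.

\begin{thm}[Papasoglu~\cite{Pap}; see {\cite[Section~2]{CMar}}]\label{thm:pap}
A quasi-isometry $G\to G'$ of finitely presented $1$-ended groups induces an isomorphism $\chi\colon\cT\to\cT'$. If these trees are not points, then $\chi$ preserves the three kinds of vertices, and the image of each $G[x]$ is at uniformly bounded Hausdorff distance from $G'[\chi(x)]$.
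\end{thm}

If $G$ is hyperbolic and not cocompact Fuchsian, then $\cT$ is Bowditch's tree as described in~\cite{DT}; see \cite{GL,CMar}. Its cylinder, hanging and rigid vertices are those of Types 1, 2 and 3 respectively. A homeomorphism between the boundaries of two such groups induces a type-preserving isomorphism of trees, and matches the limit sets of corresponding stabilisers~\cite{Bow}.

\section{JSJ tree for Coxeter groups}\label{sec:main}

Throughout this section $W$ is $1$-ended. We first construct one JSJ tree, then identify its cylinders and its hanging vertices, and finally collect the results in Section~\ref{sec:tree}.

\subsection{Preliminary results}

Given a $W$-tree and a vertex or edge $x$ of it, write $S_x$ for the set of generators fixing $x$. The first lemma is the argument of~\cite{MT}.

\begin{lemma}\label{lem:fix}
Let $X\subseteq S$.
\begin{enumerate}
\item If $W_X$ is not elliptic in a splitting $T$, then for some edge $e$ of $T$ the set $S_e$ is a cut separating two elements of $X$.
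\item If a cut $C$ separates two elements of $X$, then $W_X$ is not elliptic in some one-edge splitting $T(C)$ with edge group $W_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each generator fixes a nonempty subtree. By Helly's property, some $s,t\in X$ have disjoint fixed subtrees. Let $e$ be an edge of the bridge between them. A generator outside $S_e$ has its fixed subtree on one side of $e$. Adjacent generators generate a finite group, so their fixed subtrees meet. Hence $S_e$ separates $s$ from $t$. The group $W_{S_e}$ is virtually cyclic, so $S_e$ is a cut by (C3) and (C2).

(2) Let $C$ separate $s,t\in X$, and let $K$ be the component of $\G\setminus C$ containing $s$. Then $W=W_{K\cup C}*_{W_C}W_{S\setminus K}$, and $st$ is hyperbolic in the Bass--Serre tree.
\end{proof}

Taking $X$ to be the pair of a cut, we obtain:

\begin{cor}\label{cor:uncrossed}
A cut $C$ is uncrossed if and only if $W_C$ is universally elliptic.\qed
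\end{cor}

\subsection{Construction of a JSJ tree}

\begin{prop}\label{prop:blocks}
There is a tree decomposition $D$ of $\G$ whose bags are the blocks, each occurring once, and in which adjacent bags meet in uncrossed cuts. Its Bass--Serre tree is a JSJ tree.
\end{prop}

\begin{proof}
Let $T$ be a JSJ tree. We claim that $W_X$ is elliptic in $T$ if and only if $X$ lies in a block. If an uncrossed cut $C$ separates two elements of $X$, then $T(C)$ is universally elliptic and so is dominated by $T$. Thus $W_X$ is not elliptic in $T$. Conversely, if $W_X$ is not elliptic in $T$, then Lemma~\ref{lem:fix} gives a cut $S_e$ separating two elements of $X$, and $S_e$ is uncrossed by Corollary~\ref{cor:uncrossed}.

Choose a finite subtree of $T$ containing a fixed vertex of $W_B$ for every block $B$. The sets $S_u$ form a tree decomposition over it, because each edge of $\G$ lies in a block. By the claim, each bag lies in a block and each block is a bag. Whenever a bag is contained in an adjacent one, contract the edge between them and keep the larger bag. This does not change the intersections along the remaining edges. In the resulting decomposition $D$ no bag is contained in another, so the bags are the blocks, each occurring once.

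Adjacent bags $B,B'$ meet in some $S_e$, which separates $B\setminus B'$ from $B'\setminus B$. So $S_e$ is a cut, uncrossed by Corollary~\ref{cor:uncrossed}. The Bass--Serre tree of $D$ is therefore a minimal universally elliptic splitting. It dominates $T$ by the claim, so it is a JSJ tree.
\end{proof}

From now on $T$ is this Bass--Serre tree, and $v_B$ is the vertex of the fundamental domain $D\subseteq T$ with stabiliser $W_B$. If there is no uncrossed cut, then $S$ is the only block. Otherwise $D$ has an edge, and so every block contains an uncrossed cut pair.

\subsection{Identification of the cylinders and their stabilisers}

For an uncrossed cut pair $p$, let $T_p$ be the union of the edges of $T$ whose stabilisers are commensurable with $W_p$.

\begin{prop}\label{prop:cylinders}
The $T_p$ are representatives of the distinct $W$-orbits of cylinders, and $T_p$ has stabiliser $W_{N(p)}$. The cylinders containing $v_B$ are the $gT_p$ with $p\subseteq B$ and $g\in W_B$.
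\end{prop}

\begin{proof}
Let $C$ be a cut with pair $p$. Since $T$ dominates $T(C)$, there is an equivariant map $T\to T(C)$ taking edges to edge paths, and it is onto. So some edge stabiliser of $T$ lies in $W_C$. Being infinite, it is commensurable with $W_p$. Thus $T_p$ is nonempty and is a cylinder. Every cylinder is a translate of some $T_p$, by Proposition~\ref{prop:blocks}. Lemma~\ref{lem:comm} gives the stabilisers and shows that the orbits are distinct.

If $v_B\in gT_p$, then $W_B\cap gW_pg^{-1}$ is infinite. Conversely, if this intersection is infinite, then a finite index subgroup of $gW_pg^{-1}$ fixes both $v_B$ and an edge of $gT_p$. It fixes the path between them, so that path lies in $gT_p$. Now apply Lemma~\ref{lem:comm} again.
\end{proof}

\subsection{Identification of the hanging vertices}

Fix a block $B$ and put $\Delta=\Delta_B$.

\begin{lemma}\label{lem:torso}
Suppose that $W_X$ is virtually cyclic and $s,t\in B\setminus X$. Then $X$ separates $s$ from $t$ in $\G$ if and only if $X\cap B$ separates them in $\Delta$.
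\end{lemma}

\begin{proof}
The ends of a virtual edge are separated in $\G$ by no cut and no spherical set. So a path in $\Delta\setminus X$ can be converted into a path in $\G\setminus X$. Conversely, take a path from $s$ to $t$ in $\G\setminus X$, and a subpath whose ends lie in $B$ and whose nonempty interior does not meet $B$. Its interior vertices occur in a single component of $D\setminus\{v_B\}$. Hence its ends lie in $B\cap B'$ for one block $B'$ adjacent to $B$. This set is an uncrossed cut, so it is a clique of $\Delta$, and we may shortcut the subpath in $\Delta$.
\end{proof}

Call $C\subseteq B$ a \emph{cut of $\Delta$} if $W_C$ is $2$-ended and $\Delta\setminus C$ is disconnected. By Lemma~\ref{lem:torso}, no spherical set disconnects $\Delta$. Also, a cut of $\G$ separating two elements of $B$ meets $B$ in a cut of $\Delta$ separating them. Finally, each cut of $\Delta$ is a cut of $\G$, and it is crossed because $B$ is a block.

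\begin{lemma}\label{lem:cross}
Let $C=q\sqcup F$ be a cut of $\Delta$, with pair $q=\{c,d\}$. Then $\Delta\setminus C$ has exactly two components. Moreover $c$ is separated from $d$ by a cut $q'\sqcup F$ of $\Delta$, with the same $F$, whose pair $q'$ has one vertex in each component.
\end{lemma}

\begin{proof}
As $q$ is crossed, some cut $C'=q'\sqcup F'$ of $\Delta$ separates $c$ from $d$. The sets $C\setminus\{c\}$ and $C\setminus\{d\}$ are spherical, so each component of $\Delta\setminus C$ is adjacent to both $c$ and $d$. Hence $C'$ meets each component. Vertices in different components are non-adjacent, and $q'$ is the only pair in $C'$. So there are two components, each containing one vertex of $q'$.

An element of $F'$ is adjacent to both vertices of $q'$, so it lies in $C$. Since $C'$ misses $q$, it lies in $F$. Symmetrically, $F\subseteq F'$.
\end{proof}

\begin{prop}\label{prop:flexible}
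If $W_B$ is not universally elliptic, then $B=A\sqcup F$, where $F\subseteq A^\perp$ is spherical and $\Delta$ induces a cycle of length at least $4$ on $A$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:fix}, $\Delta$ has a cut $\{c,d\}\sqcup F$. Let $\{a,b\}\sqcup F$ be as in Lemma~\ref{lem:cross}. Call a cyclically ordered set $A=\{a_1,\dots,a_n\}\subseteq B\cap F^\perp$ with $n\ge4$ a \emph{necklace} if
\begin{itemize}
\item vertices of $A$ which are adjacent in $\Delta$ are consecutive, and
\item for each component of $\Delta\setminus(A\cup F)$, its neighbours in $A$ lie in some $\{a_i,a_{i+1}\}$.
\end{itemize}
Then $(a,c,b,d)$ is a necklace. Let $A$ be a necklace of maximal size.

Suppose $\Delta\setminus(A\cup F)$ has a component $K$, with its neighbours in $C=\{a_i,a_{i+1}\}\cup F$. Then $C$ disconnects $\Delta$. So it is not spherical, and is a cut of $\Delta$ with pair $\{a_i,a_{i+1}\}$. By Lemma~\ref{lem:cross}, $\Delta\setminus C$ has only one component besides $K$, namely the one containing $a_{i+2}$. Hence no other component of $\Delta\setminus(A\cup F)$ is adjacent to both $a_i$ and $a_{i+1}$. The same lemma gives a cut $\{x,y\}\sqcup F$ separating $a_i$ from $a_{i+1}$, with $x\in K$ and $y\notin K$. So $x\in F^\perp$, and no component of $K\setminus\{x\}$ is adjacent to both $a_i$ and $a_{i+1}$. Inserting $x$ between these two vertices gives a larger necklace, a contradiction.

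Thus $B=A\sqcup F$. If two consecutive vertices of $A$ were non-adjacent in $\Delta$, then some spherical set $F\cup\{a_j\}$ would disconnect $\Delta$. So $\Delta$ induces a cycle on $A$.
\end{proof}

Suppose that $B=A\sqcup F$, with $F\subseteq A^\perp$ spherical and $\Delta$ inducing a cycle on $A$. Consider a compact convex polygon $P$ with one side for each element of $A$ and one for each virtual edge, in their cyclic order. We prescribe the angle $\pi/m(s,t)$ between the sides $s$ and $t$ when they meet, and right angles at both ends of each virtual side. Such a $P$ exists in $\HH^2$ when its exterior angles sum to more than $2\pi$. A virtual edge contributes $\pi$ to this sum and any other edge contributes at least $\pi/2$. So the exceptions are:
\begin{enumerate}[(i)]
\item $|A|=3$, with no virtual edge, and $W_A$ a finite or Euclidean triangle group;
\item $|A|=3$, with one virtual edge and both labels equal to $2$;
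\item $|A|=4$, with no virtual edge and all labels equal to $2$.
\end{enumerate}
In these cases $W_A$ is virtually abelian. In all others it is the non-elementary discrete group generated by the reflections in the non-virtual sides of $P$, and $B$ is polygonal.

\begin{prop}\label{prop:hanging}
Let $B$ be principal. Then $v_B$ is hanging if and only if $B$ is polygonal.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cylinders}, the edges of $\cT$ at $v_B$ form the $W_B$-set $\bigsqcup_p W_B/W_{B\cap N(p)}$, where $p$ ranges over the uncrossed cut pairs in $B$.

Let $B$ be polygonal. Let $W_B=W_A\times W_F$ act on $\HH^2$ through $W_A$, and let $\Omega$ be the union of the translates of $P$. Then $\Omega$ is convex, and is bounded by the translates of the lines extending the virtual sides. There is one orbit of these for each virtual edge $p$, with stabiliser $W_{p\cup F}$. As case (ii) is excluded, $p\cup F=B\cap N(p)$. So $v_B$ is hanging.

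Conversely, let $W_B$ act on $\Omega$ as in the definition of a hanging vertex. Form a Coxeter group $\widehat W$ by adding to $B$ a generator $x_p$ for each uncrossed cut pair $p\subseteq B$. It commutes with $B\cap N(p)$ and is adjacent to no other generator. Let $x_p$ act on $\HH^2$ as the reflection in the corresponding boundary line of $\Omega$. The kernel of the retraction $\widehat W\to W_B$ is a free product of groups of order $2$, one for each boundary line, and it acts with fundamental domain $\Omega$. So $\widehat W$ acts properly and cocompactly on $\HH^2$.

By (C4) the generators of $\widehat W$ form a set $\widehat A\sqcup F$, with $\widehat A$ spanning a cycle and $F\subseteq\widehat A^\perp$ spherical. Elements of $F$ are adjacent to all other generators, so $p\subseteq\widehat A$. Also $x_p\in\widehat A$, since otherwise $B\subseteq N(p)$ and $W_B$ would preserve a line. Thus the neighbours of $x_p$ on the cycle are the two vertices of $p$. Replacing each $x_p$ by the virtual edge $p$ shows that $\Delta$ induces a cycle on $A=\widehat A\cap B$. Here $|A|\ge3$ and $W_A$ is not virtually abelian, because $W_B$ is not virtually abelian.
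\end{proof}

\subsection{The tree $\cT$}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no uncrossed cut pair, then $T=\cT$ is the point given by the principal block $S$. Otherwise, by Proposition~\ref{prop:cylinders}, $v_B$ lies in exactly $\sum_{p\subseteq B}[W_B:W_{B\cap N(p)}]\ge1$ cylinders. This number exceeds $1$ exactly when $B$ is principal. The same proposition shows that the subgraph of $\cT$ spanned by the $T_p$ and the principal $v_B$ is the graph in the statement, and that it maps isomorphically onto $W\backslash\cT$. It is therefore connected, so it is a tree and a strict fundamental domain. The stabilisers are as stated, by (C1).

Proposition~\ref{prop:hanging} identifies the hanging vertices. If $B$ is not polygonal and $W_B$ is not universally elliptic, then Proposition~\ref{prop:flexible} puts us in case (iii). Then $B$ contains no uncrossed cut pair, so $B=S$ and $W$ is virtually $\Z^2$.
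\end{proof}

If $W$ is hyperbolic, then it contains no $\Z^2$, so $p^\perp$ is spherical for every pair $p$. This gives the following.

\begin{cor}\label{cor:bowditch}
Let $W$ be a $1$-ended hyperbolic Coxeter group which is not cocompact Fuchsian. The orbits of vertices of Bowditch's tree are as follows.
\begin{enumerate}
\item Type 1: one for each uncrossed cut pair $p$, with stabiliser $W_p\times W_{p^\perp}$ and valence
$\sum_B|W_{p^\perp}|/|W_{B\cap p^\perp}|$, summed over the principal blocks containing $p$.
\item Type 2: one for each polygonal principal block $B$, with stabiliser $W_B$.
\item Type 3: one for each remaining principal block $B$, with stabiliser $W_B$.\qed
\end{enumerate}
\end{cor}

\begin{example}
Let $\G$ be the cone with apex $f$ on the $5$-cycle $a,x,y,b,c$. Let $m(c,f)=m\ge3$, and let all other labels be $2$. The cuts are $\{a,b,f\}$, $\{a,y,f\}$ and $\{x,b,f\}$, and only the first is uncrossed. The blocks are $\{a,x,y,b,f\}$, which is polygonal, and $\{a,b,c,f\}$, which is not principal. So the Type 1 vertices have valence $2m/2=m$, and different values of $m$ give groups which are not quasi-isometric.
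\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Sphericity is tested using the classification of finite Coxeter groups. Fix a pair $p$. If a cut $p\cup F$ separates $s$ from $t$, we may shrink $F$ until it is empty or is a minimal separator of $s$ and $t$ in $\G\setminus p$. It remains a spherical subset of $p^\perp$, and in particular a clique. The minimal separators of a graph which are cliques can be listed in polynomial time~\cite{BPS}. So in polynomial time we can find, for each $p$, all $s,t$ separated by a cut with pair $p$. This determines the uncrossed cut pairs.

Now join two vertices if no uncrossed cut separates them. The resulting graph is chordal by Proposition~\ref{prop:blocks}, so its maximal cliques, which are the blocks, can be listed in polynomial time. The remaining conditions are checked directly. For Definition~\ref{def:main}(5), the only candidate for $F$ is the union of the spherical irreducible components of $B$, since a non-elementary discrete group of isometries of $\HH^2$ has no nontrivial finite normal subgroup.
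\end{proof}

\section{Applications}\label{sec:applications}

We now prove Theorem~\ref{thm:decidable}. We treat the three kinds of vertices in turn, and combine them in Section~\ref{sec:classification}. Primes refer to a second group $W'$. A \emph{colouring} of edges is always assumed to be invariant under the relevant group.

\subsection{Cylinder vertices}

\begin{lemma}\label{lem:class}
Let $W\in\cV$ be $1$-ended. If $\cT$ is a point, then $W$ is quasi-isometric to $\HH^2$, to $\R^2$, or to the product of $\R$ and the trivalent tree, and we can decide which. Otherwise $W_B$ and $W_{p^\perp}$ are virtually free for every block $B$ and uncrossed cut pair $p$, and $B\cap p^\perp$ is spherical whenever $p\subseteq B$.
\end{lemma}

\begin{proof}
Take a splitting with virtually free vertex stabilisers. The group $W$ is not elliptic in it. If there is no uncrossed cut pair, Proposition~\ref{prop:flexible} shows that $W$ is the product of a finite group and a hyperbolic or Euclidean polygon group.

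Suppose there is an uncrossed cut pair. Each $W_B$ is either elliptic in our splitting or as in Proposition~\ref{prop:flexible}, with at least one virtual edge. In both cases it is virtually free. So it contains no $\Z^2$, and $B\cap p^\perp$ is spherical for $p\subseteq B$. Each vertex or edge of $\G$ in $p^\perp$ lies in a block together with $p$. Hence the sets $B\cap p^\perp$ with $B\supseteq p$ are the bags of a tree decomposition of $p^\perp$, and $W_{p^\perp}$ is virtually free. Finally, if $\cT$ is a point then $W=W_p\times W_{p^\perp}$, and the number of ends of $W_{p^\perp}$ determines its quasi-isometry type.
\end{proof}

Until the end of Section~\ref{sec:classification}, unless stated otherwise, $W,W'\in\cV$ are $1$-ended and $\cT,\cT'$ are not points.

Let $y$ be a cylinder vertex in the orbit of $p=\{a,b\}$, and let $E_y$ be the set of edges at $y$. It is a finite union of $W_{p^\perp}$-orbits with finite stabilisers, so we may metrise it to be quasi-isometric to $W_{p^\perp}$. Let $W_p$ act on a line $\R_y$ by reflections, with $ab$ translating by a number $L(p)>0$ to be fixed later. Then $W[y]$ is quasi-isometric to $\R_y\times E_y$, with $W[e]$ corresponding to $\R_y\times\{e\}$. We write $\R_e=\R_y$ for $e\in E_y$. The stabiliser of $e$ acts on $\R_e$ as an infinite dihedral group.

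Given a colouring of the edges, define a function on the set of colours by
\[
d_p(i)=\sum_{B\,:\,(p,B)\text{ has colour }i}\frac1{|W_{B\cap p^\perp}|}.
\]

\begin{lemma}\label{lem:cylinder}
There is a colour-preserving bijective quasi-isometry $E_y\to E_{y'}$ if and only if one of the following holds:
\begin{enumerate}
\item $W_{p^\perp}$ and $W'_{p'^\perp}$ are finite, and $|W_{p^\perp}|\,d_p=|W'_{p'^\perp}|\,d_{p'}$;
\item both groups are $2$-ended, and $d_p$ and $d_{p'}$ are proportional;
\item both groups have infinitely many ends, and $d_p$ and $d_{p'}$ have the same support.
\end{enumerate}
The map may then be chosen to take any given edge to any given edge of the same colour.
\end{lemma}

\begin{proof}
The number of ends is a quasi-isometry invariant, and case (1) is a count of edges. In case (2), an infinite cyclic subgroup of index $k$ acts freely on $E_y$, with $kd_p(i)$ orbits of colour $i$. A bijective quasi-isometry takes long intervals to intervals up to bounded error, so proportionality is necessary. Given proportionality, choose periods containing the same number of edges of each colour, and match them one period at a time.

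In case (3) the condition is clearly necessary. For the converse, the two virtually free groups are quasi-isometric, and each colour class is coarsely dense. A quasi-isometry between non-amenable uniformly discrete spaces of bounded geometry is at bounded distance from a bijection~\cite{Why}. Apply this to each colour class. For the last assertion, compose with a transposition.
\end{proof}

\subsection{Rigid vertices}\label{sec:rigid}

Let $v_B$ be rigid. Choose a torsion-free subgroup $G$ of finite index in $W$ and put $H=G\cap W_B$. This is a non-abelian free group. Let $X$ be its Cayley tree, so that $\partial X=\partial W_B$. Each edge of $\cT$ at $v_B$ determines a \emph{line}, the geodesic of $X$ joining the limit points of its stabiliser. There are finitely many $H$-orbits of lines, and distinct lines have no common end. So two lines share at most $M$ edges, for some $M$. All these data can be computed; to find $G$, search for a finite quotient of $W$ in which the spherical special subgroups embed.

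By Theorem~\ref{thm:pap}, $\cT$ is also the JSJ tree of cylinders of $G$, and $v_B$ is rigid for $G$. So $H$ has no free or cyclic splitting relative to the stabilisers of the lines, and these are not the boundary subgroups of a surface with fundamental group $H$. Let $\cD$ be the quotient of $\partial X$ obtained by identifying the two ends of each line. For such $H$, the relative JSJ theorem of Cashen~\cite{Cas} says that
\begin{equation}\label{eq:D}
\cD\text{ is connected, and remains so after removing any one or two points.}
\end{equation}
The \emph{Whitehead graph} at a vertex $x$ of $X$ has a vertex for each edge at $x$ and an edge for each line through $x$. We choose the basis of $H$ by Whitehead's algorithm, so that this graph is connected and has no cut vertex (see~\cite{CMac}).

The \emph{shadow} $\partial f$ of an oriented edge $f$ of $X$ is the set of ends beyond $f$. A finite subtree \emph{carries} $U\subseteq\partial X$ if $U$ is a union of shadows of edges leaving the subtree. Every clopen set has a carrier. Let $\delta U$ be the finite set of lines with exactly one end in the clopen set $U$. Call $U$ \emph{proper} if $\emptyset\ne U\ne\partial X$. By \eqref{eq:D},
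\begin{equation}\label{eq:three}
|\delta U|\ge3\quad\text{for every proper clopen set }U.
\end{equation}
Call a proper clopen set \emph{firm} if neither it nor its complement is a disjoint union of two nonempty clopen sets joined by at most one line. Firm sets are modelled on the indecomposable cut sets of~\cite{CMac}.

The \emph{side edges} of a segment are the edges leaving it at interior vertices. A segment with its side edges painted black and white is \emph{quiet} if no line leaves it through one black and one white side edge.

\begin{lemma}\label{lem:quiet}
We can compute $\nu$ such that every quiet segment of length at least $\nu$ has, in its interior, a subsegment $\tau$ of length $M+1$ at whose vertices the side edges are all black or all white. At most one line contains $\tau$.
\end{lemma}

\begin{proof}
For each $\nu$ it suffices to check the finitely many orbits of painted segments of length exactly $\nu$. So we need only show that some $\nu$ works. If none does, translate the midpoints of longer and longer counterexamples to a fixed vertex and pass to a limit. We obtain a quiet bi-infinite geodesic $\gamma$ with both black and white side edges. Remove from $\partial X$ the ends of $\gamma$, and the ends of any lines asymptotic to $\gamma$. The black and the white shadows divide what remains into two nonempty open sets, joined by no line. This contradicts~\eqref{eq:D}.
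\end{proof}

Fix an integer $n$ which is at least the number of lines through any edge of $X$. We use the same $n$ for all rigid blocks of $W$ and $W'$. Let $\cK$ be the family of firm sets $U$ with $|\delta U|\le n$.

\begin{lemma}\label{lem:firm}\leavevmode
\begin{enumerate}
\item Every member of $\cK$ has a carrier of diameter at most $R=(3n+1)\nu$.
\item It is decidable whether a given clopen set is firm.
\item Every shadow can be effectively written as a Boolean combination of members of $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be a minimal carrier of $U\in\cK$, and assume it is not a point. Paint an edge leaving $Y$ black if its shadow lies in $U$, and white otherwise. By minimality, both black and white edges leave each leaf of $Y$. As the Whitehead graph has no cut vertex, some line of $\delta U$ meets $Y$ only in that leaf. So $Y$ has at most $n$ leaves, and at most $n$ branch vertices. There are at most $2n$ vertices at which a line of $\delta U$ leaves $Y$.

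If $Y$ has diameter greater than $R$, it contains a segment of length $\nu$ with none of these $3n$ vertices in its interior. This segment is quiet. Let $\tau$ be as in Lemma~\ref{lem:quiet}, with white side edges, say. Then $U$ is the union of its two parts beyond the ends of $\tau$. These are nonempty, since there is a leaf on each side, and they are joined by at most one line. This contradicts firmness. If the side edges are black, use the complement of $U$.

(2) Let $Y_0$ carry $U$, and suppose $U=U_1\sqcup U_2$ with the two parts joined by at most one line. Let $Y\supseteq Y_0$ be a minimal subtree carrying $U_1$. As in (1), each leaf of $Y$ outside $Y_0$ gives a line joining $U_1$ to $U_2$ which meets $Y$ only in that leaf. So if $Y\neq Y_0$, it is obtained by attaching a single segment to $Y_0$. This segment is quiet when painted according to $U_1$ and $U_2$. If it has length at least $\nu$, take $\tau$ as in Lemma~\ref{lem:quiet}, with its side shadows in $U_2$, say. The part $V$ of $U_1$ beyond $\tau$ is proper. Any line of $\delta V$ either joins $U_1$ to $U_2$ or contains $\tau$, so $|\delta V|\le2$, contrary to~\eqref{eq:three}. Thus $U_1$ is carried by the $\nu$-neighbourhood of $Y_0$, and there are finitely many cases to check. The complement of $U$ is treated in the same way.

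(3) If a proper $U$ is not firm, then it or its complement is $U_1\sqcup U_2$ with $|\delta U_1|+|\delta U_2|\le|\delta U|+2$. By \eqref{eq:three}, $|\delta U_i|<|\delta U|$ for $i=1,2$. Now use induction, starting from $|\delta(\partial f)|\le n$. The proof of (2) makes each step effective.
\end{proof}

For $U\in\cK$, choose a vertex $o(U)$ in a carrier of diameter at most $R$. We say that $U$ is \emph{constant} on a set if it contains or misses that set. Thus $U$ is constant on the shadow of any edge which points away from $o(U)$ and starts at distance at least $R$ from it. The fibres of $o$ have computably bounded size. By Lemma~\ref{lem:firm}(3), we can compute $r$ such that each shadow $\partial f$ is a Boolean combination of sets $U\in\cK$ with $o(U)$ within $r$ of $f$.

An \emph{equivalence} is a homeomorphism $h\colon\partial X\to\partial X'$ which induces a bijection between the pairs of ends of lines. It takes $\cK$ bijectively to $\cK'$. In particular $W_B$ preserves $\cK$. For an edge $(p,B)$ with $p=\{a,b\}$ and line $\ell$, define the \emph{weight}
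\[
\lambda(p,B)=\text{the number of $\langle ab\rangle$-orbits in }\{U\in\cK:\ell\in\delta U\}.
\]
This is positive, because $\cK$ separates points. It is finite and computable, because $\ell\in\delta U$ forces $o(U)$ to be within $R$ of $\ell$. A \emph{period} of $\ell$ is $1/k$ times the translation length of a power $(ab)^k\in H$. We extend weights and periods to all lines by invariance.

\begin{prop}\label{prop:rigid}
Every equivalence $h$ is induced by a quasi-isometry $X\to X'$, whose constants have a computable bound independent of $h$. If $h$ takes a line of weight $\lambda$ to a line of weight $\lambda'$, then on this line the quasi-isometry is uniformly close to a similarity taking one period to $\lambda/\lambda'$ periods.
\end{prop}

\begin{proof}
For $U,V\in\cK$, let $\rho(U,V)$ be the number of $Q\in\cK$ with $U^*\subseteq Q\subseteq V^*$, where $U^*$ is either $U$ or its complement, and likewise for $V^*$. Then $h$ preserves $\rho$. Let $\sigma$ be the segment from $o(U)$ to $o(V)$. We show that $\rho(U,V)$ and the length of $\sigma$ are bounded by computable linear functions of each other.

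Suppose $o(Q)$ is at distance at least $2R+2$ from $\sigma$. On the path from $\sigma$ to $o(Q)$, let $f$ be the edge starting at distance $R$ from $\sigma$. Both $U$ and $V$ are constant on $\partial f$, while $Q$ or its complement is strictly contained in $\partial f$. Since $U$ and $V$ are proper, $Q$ is not counted by $\rho(U,V)$. This gives the upper bound for $\rho$.

Next let $f$ be an edge of $\sigma$ at distance at least $r+2R+1$ from both ends. Let $f_-$ and $f_+$ be the edges of $\sigma$ which start at distance $r+R$ from $f$ and point towards $o(U)$ and $o(V)$ respectively. Each $Q\in\cK$ with $o(Q)$ within $r$ of $f$ is constant on $\partial f_-$ and on $\partial f_+$. As $\partial f$ is a Boolean combination of such sets, one of them, after complementing if necessary, contains $\partial f_-$ and misses $\partial f_+$. Now $\partial f_-$ contains $U$ or its complement, and $\partial f_+$ contains $V$ or its complement. So this set is counted by $\rho(U,V)$. Edges $f$ more than $2r+1$ apart give different sets, which proves the lower bound.

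The points $o(U)$ are coarsely dense, so $o(U)\mapsto o(hU)$ defines a quasi-isometry with computable constants. If $o(U_i)$ converges to an end $\xi$, then the smaller of $U_i$ and its complement shrinks to $\xi$. Hence $o(hU_i)$ converges to $h(\xi)$, and the quasi-isometry induces $h$.

Finally, consider an interval of $k$ periods in a line $\ell$. There are $\lambda k+O(1)$ sets $U\in\cK$ with $\ell\in\delta U$ and with $o(U)$ projecting into this interval. The quasi-isometry takes $\ell$ coarsely monotonically to $h(\ell)$. Up to a bounded number of exceptions, $h$ takes these sets to the corresponding sets for the image interval. If that interval has $k'$ periods, then $\lambda k=\lambda'k'+O(1)$.
\end{proof}

\begin{prop}\label{prop:decide}
Given colourings of the lines of $X$ and $X'$, and lines $\ell_0$ and $\ell_0'$, we can decide whether there is a colour-preserving equivalence taking $\ell_0$ to $\ell_0'$.
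\end{prop}

\begin{proof}
The shadows of the edges leaving a vertex $x$ are Boolean combinations of members of $\cK$ located near $x$. So by Proposition~\ref{prop:rigid} we can compute $R_1$ such that their images under any equivalence have a common carrier of diameter at most $R_1$. A \emph{chart} at $x$ consists of:
\begin{itemize}
\item a partition of $\partial X'$ into nonempty clopen sets $U_f$, indexed by the edges $f$ leaving $x$, with a common carrier of diameter at most $R_1$; and
\item a colour-preserving bijection $\beta$ from the lines through $x$ to the lines of $X'$ with ends in different parts, such that if $\ell$ leaves $x$ along $f$ and $g$, then $\beta(\ell)$ has its ends in $U_f$ and $U_g$.
\end{itemize}
Charts at the two ends of an edge $f$, with reverse $\bar f$, are \emph{compatible} if $U_f$ and $U_{\bar f}$ are complementary and the two bijections agree on the lines containing $f$. There are finitely many charts modulo $H\times H'$. Two carriers of one proper set are at distance at most $1$, so we can list all charts compatible with a given one.

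Repeatedly delete any orbit of charts which, at some neighbouring vertex, have no undeleted compatible chart. This process terminates. Fix a vertex $x$ of $\ell_0$. We claim that the required equivalence exists if and only if some surviving chart at $x$ has $\beta(\ell_0)=\ell_0'$. This is a finite check, since only the $H'$-orbit of $\ell_0'$ matters.

An equivalence $h$ gives compatible charts $U_f=h(\partial f)$ at all vertices, and none of these is ever deleted. Conversely, since $X$ is a tree, a surviving chart extends to a compatible family of charts at all vertices. Each $U_f$ is then the disjoint union of the $U_g$ for the edges $g$ following $f$. Along a ray these sets decrease strictly, so their carriers leave every bounded set. They all miss a fixed nonempty open set, so they shrink to a point. Send the end of the ray to this point. This defines a bijection $h$ with $h(\partial f)=U_f$ for all $f$, which is therefore a homeomorphism.

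By compatibility, $\beta(\ell)$ is the same at all vertices of a line $\ell$. It has exactly one end in $U_f$ for each oriented edge $f$ of $\ell$, so its ends are the images of those of $\ell$. The ends of any line of $X'$ lie in different parts of some chart, so every line of $X'$ arises in this way. Hence $h$ is a colour-preserving equivalence.
\end{proof}

\subsection{Hanging vertices}

The next lemma is a form of the flexibility theorem of Behrstock and Neumann~\cite{BN}, as refined by Cashen and Martin~\cite{CMar}. We include a proof.

\begin{lemma}\label{lem:flex}
Let $v$ and $v'$ be hanging vertices at which the same set of colours occurs, and let $e$ and $e'$ be edges at $v$ and $v'$ of the same colour. Then some quasi-isometry $W[v]\to W'[v']$ induces a colour-preserving bijection $f\mapsto f'$ of incident edges taking $e$ to $e'$, and on each $W[f]$ is uniformly close to an isometry $\R_f\to\R_{f'}$.
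\end{lemma}

\begin{proof}
Pass to finite index subgroups which are fundamental groups of orientable surfaces with boundary. Replace the two cosets by the universal covers $X,X'$ of trivalent spines. These are planar trees, and the incident edges correspond to the \emph{lines} bounding their complementary regions. Each line has a metric coming from $\R_f$, which we may take to be one of finitely many multiples of the tree metric.

Two lines divide $\partial X$ into two intervals, called \emph{sectors}. Every shadow is a sector. There is a constant $c$ such that in both trees, every shadow contains the ends of lines of all colours passing within $c$ of its edge. Call a sector \emph{narrow} if its bounding lines are at distance at most $2c+3$. Given any finite word in the colours, we can cut any shadow into narrow sectors by lines whose colours spell that word. To do so, follow one of its bounding lines, and choose a suitable line in each of the successive shadows which branch off.

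We match lines and narrow sectors recursively. For a narrow sector $I$, let $\gamma_I$ be the geodesic joining its extreme points. It consists of a ray in each bounding line and a bounded segment between them. Parametrise it by $\R$, with origin on this segment, using the metrics of the two lines on the rays. The edges leaving $\gamma_I$ on the side of $I$ give a bi-infinite sequence of shadows, with a line between each consecutive two. Assign to that line the parameter at which the first of the two shadows branches off. These parameters are uniformly discrete and coarsely dense in $\R$.

Suppose $I$ is matched with $I'$, and that their bounding lines are matched. Merge their two sequences of lines in order of parameter. Between consecutive lines of one sequence there are boundedly many of the other. In each shadow of $I$, insert lines with the colours of the intervening lines of $I'$, as above, and do the same in $I'$. Now $I$ and $I'$ are cut into narrow sectors, their \emph{children}, by lines with the same sequence of colours. Match these lines and children in order. The origins of matched children are uniformly close to points of $\gamma_I$ and $\gamma_{I'}$ with a common parameter. We begin the recursion with $I=\partial X$ and $I'=\partial X'$, taking $\gamma_I$ and $\gamma_{I'}$ to be the lines of $e$ and $e'$.

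Each child $J$ of $I$ lies in the shadow of an edge leaving $\gamma_I$. This edge is uniformly close to the origin of $\gamma_J$, and it separates $\gamma_I$ from the geodesics of $J$ and its descendants. So successive generations recede from the initial line. It follows that every line is eventually matched, and that every vertex is uniformly close to some $\gamma_I$.

Build a tree $Z$ from one copy of $\R$ for each matched pair of sectors, by joining the origin of each child to the point of its parent with the common parameter. The parametrisations give a coarsely Lipschitz and coarsely surjective map $Z\to X$. Consider a geodesic of $Z$ of length $l$ meeting $k$ copies of $\R$. The geodesic of $X$ between the images of its ends crosses all the corresponding separating edges, in order, except possibly the two leaving the earliest generation. Those two are missed only if they coincide, and the geodesics of two children of one sector have uniformly bounded overlap. So for a uniform $C$, the distance between the images is at least both $k-3$ and $l/C-Ck$. Hence $Z\to X$ is a quasi-isometry, and so is $Z\to X'$.

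Together these give a quasi-isometry $X\to X'$. The initial line is $\gamma_{\partial X}$. Every other line is, up to a bounded segment, the union of rays in the geodesics of two consecutive children, parametrised by its own metric. So the map is uniformly close to an isometry on each line.
\end{proof}

\subsection{The classification}\label{sec:classification}

Let $L(p)$ be the least weight $\lambda(p,B)$ over the rigid blocks $B\supseteq p$, or $1$ if there are none. For rigid $B$ put $\mu(p,B)=\lambda(p,B)/L(p)$. Consider colourings of the edges of the finite trees $W\backslash\cT$ and $W'\backslash\cT'$ in which some colour occurs in both trees. We impose the following conditions whenever $(p,B)$ and $(p',B')$ have the same colour.
\begin{enumerate}[(Q1)]
\item One of the three conditions of Lemma~\ref{lem:cylinder} holds for $p$ and $p'$.
\item Either $B$ and $B'$ are polygonal and the same colours occur at both, or they are rigid and some colour-preserving equivalence takes the line of $p$ to the line of $p'$.
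\item If $B$ and $B'$ are rigid, then $\mu(p,B)=\mu(p',B')$.
\end{enumerate}

\begin{thm}\label{thm:classification}
Let $W,W'\in\cV$ be $1$-ended, with $\cT$ and $\cT'$ not points. Then $W$ and $W'$ are quasi-isometric if and only if some such colouring satisfies \emph{(Q1)--(Q3)}. If they are hyperbolic, their boundaries are homeomorphic if and only if some such colouring satisfies \emph{(Q1)} and \emph{(Q2)}.
\end{thm}

\begin{proof}
Suppose the groups are quasi-isometric. Give two edges of $\cT\sqcup\cT'$ the same colour if one is taken to the other by a quasi-isometry between two of the groups, possibly from a group to itself. This colouring is preserved by all such quasi-isometries, including translations. Theorem~\ref{thm:pap} and Lemma~\ref{lem:cylinder} give (Q1) and (Q2). The cosets of the edges at a cylinder vertex are at finite Hausdorff distance from one another, so a quasi-isometry stretches periods by the same factor on all of them. By Proposition~\ref{prop:rigid}, this factor is $\lambda/\lambda'$ for each edge leading to a rigid vertex. So the weights at corresponding cylinder vertices are proportional, which gives (Q3).

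Conversely, suppose (Q1)--(Q3) hold. Let $e$ and $e'$ be edges of $\cT$ and $\cT'$ of the same colour, and let $v$ and $v'$ be their cylinder endpoints or their other endpoints. Let $\iota\colon\R_e\to\R_{e'}$ be any isometry. We claim that there is a quasi-isometry $W[v]\to W'[v']$ which
\begin{itemize}
\item induces a colour-preserving bijection $f\mapsto f'$ of incident edges taking $e$ to $e'$;
\item on each $W[f]$ is close to an isometry $\R_f\to\R_{f'}$, namely $\iota$ when $f=e$;
\end{itemize}
with all constants independent of $e$, $e'$ and $\iota$.

At a cylinder vertex, take the product of $\iota$ with the map from Lemma~\ref{lem:cylinder}. At a hanging vertex use Lemma~\ref{lem:flex}. At a rigid vertex use (Q2) and Proposition~\ref{prop:rigid}. There a period, of length $L(p)$, goes to $\lambda/\lambda'$ periods of length $L(p')$, and these lengths agree by (Q3). In the last two cases we then compose with an element of the stabiliser of $e'$. This group acts on $\R_{e'}$ cocompactly and contains reflections, so we can bring the map on $\R_e$ uniformly close to $\iota$. Up to the group actions we have used only finitely many maps, so the constants are uniform. This proves the claim.

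Start from two edges of the same colour and any $\iota$, and apply the claim to one vertex after another, working outwards. We obtain an isomorphism $\cT\to\cT'$ and uniform quasi-isometries of the vertex cosets, which agree up to uniform error on the edge cosets. Now $W$ is quasi-isometric to the graph obtained from the disjoint union of its vertex cosets by joining the two copies of each element of each edge coset, and similarly for $W'$. Our maps assemble to a coarsely Lipschitz map between these graphs, and their coarse inverses assemble to a coarsely Lipschitz coarse inverse. So $W$ and $W'$ are quasi-isometric.

For boundaries, necessity follows in the same way, using homeomorphisms in place of quasi-isometries. For sufficiency, run the same induction, keeping track only of the two ends of each line; (Q3) is then not needed. This gives a tree isomorphism and homeomorphisms between the limit sets of the vertex stabilisers, agreeing on the limit sets of the edge stabilisers. Any such family extends to a homeomorphism $\partial W\to\partial W'$ \cite[Section~2]{CMar}.
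\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
Suppose first that both groups are $1$-ended, and compute their trees. If either tree is a point, apply Lemma~\ref{lem:class} and Theorem~\ref{thm:pap}. A hyperbolic group in this case has circle boundary, and its boundary is not homeomorphic to that of a group with nontrivial tree~\cite{Bow}. Otherwise there are finitely many colourings up to renaming colours. The weights are computable, and (Q2) is decidable by Proposition~\ref{prop:decide}. So Theorem~\ref{thm:classification} answers both questions.

In general, the number of ends can be read from $\G$ \cite[Section~8.7]{Davis}, and this settles the finite and $2$-ended cases. By cutting repeatedly along spherical separating sets, we write each group as a tree of finite or $1$-ended special subgroups over finite groups \cite[Proposition~8.8.2]{Davis}. These subgroups lie in $\cV$. Two groups with infinitely many ends are quasi-isometric if and only if their $1$-ended vertex groups have the same set of quasi-isometry types~\cite{PW}. This reduces us to the $1$-ended case.
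\end{proof}

\subsection{When the tree and the boundary are complete invariants}

In the absence of rigid vertices, \cite[Theorem~1.4]{DT} extends to all hyperbolic Coxeter groups. This can also be deduced from Corollary~\ref{cor:bowditch} and~\cite{CMar}.

\begin{cor}
Let $W$ and $W'$ be $1$-ended hyperbolic Coxeter groups which are not cocompact Fuchsian, and all of whose principal blocks are polygonal. Then they are quasi-isometric if and only if there is a type-preserving isomorphism $\cT\to\cT'$.
\end{cor}

\begin{proof}
The trees are not points and have virtually free vertex stabilisers, so both groups lie in $\cV$. Given an isomorphism, colour the edges by their classes under all type-preserving isomorphisms among $\cT$ and $\cT'$. Then (Q1) and (Q2) hold, and (Q3) is vacuous. The converse is Theorem~\ref{thm:pap}.
\end{proof}

With rigid vertices even the boundary is not a complete invariant. Cashen and Martin~\cite{CMar} observed this for graphs of free groups, and the following example shows that it also happens for the groups of~\cite{DT}.

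\begin{example}\label{eg:prism}
Let $\Lambda_1$ be $K_4$ with one edge marked. Let $\Lambda_2$ be the triangular prism, with one of the three edges between its triangles marked. For $i=1,2$, glue $\Lambda_i$ to a copy of $\Lambda_1$ along the marked edges. Delete the marked edge and subdivide every other edge into three. Let $W_i$ be the right-angled Coxeter group on the resulting graph. It is $1$-ended, hyperbolic and in $\cV$.

The uncrossed cut pairs are the ends of the original edges, including the marked one. The blocks are the subdivided edges, which are polygonal, and the vertex sets of the two glued graphs, which are rigid. All cylinder vertices have valence $2$, and only those from the marked edge have two rigid neighbours.

Let $K_4$ have vertices $s,t,u,v$ and marked edge $\{s,t\}$. Its block generates a free product of four groups of order $2$. The subgroup of index $2$ generated by $t,u,v,sts,sus,svs$ is the free product of the six groups of order $2$ which these generate. The stabilisers of lines in this subgroup are given by the edges of a prism. So the inclusion induces an equivalence between the lines of $\Lambda_2$ and those of $\Lambda_1$. It matches the orbit of the marked edge $\{t,sts\}$ with that of $\{s,t\}$.

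Colour the edges of $K_4$ according to whether they are marked, adjacent to the marked edge, or opposite to it. Transfer these three colours to the prism by the equivalence. Give the edge at each polygonal block a new colour, recording the colour of the other edge at the same pair. The equivalence above and the symmetries of the marked $K_4$ show that (Q1) and (Q2) hold. So $\partial W_1$ and $\partial W_2$ are homeomorphic.

However $t\cdot sts=(ts)^2$, so the marked edge of the prism has twice the weight of the marked edge of $K_4$. The values of $\mu$ at the marked pair are thus $1,1$ for $W_1$ and $1,2$ for $W_2$. A quasi-isometry would match the cylinder vertices with two rigid neighbours and preserve these values. Hence $W_1$ and $W_2$ are not quasi-isometric.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bar} B.~Barrett, \emph{Computing JSJ decompositions of hyperbolic groups}, J. Topol. 11 (2018), 527--558.

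\bibitem{BN} J.~A. Behrstock and W.~D. Neumann, \emph{Quasi-isometric classification of graph manifold groups}, Duke Math. J. 141 (2008), 217--240.

\bibitem{BPS} A.~Berry, R.~Pogorelcnik and G.~Simonet, \emph{An introduction to clique minimal separator decomposition}, Algorithms 3 (2010), 197--215.

\bibitem{Bow} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998), 145--186.

\bibitem{Cas} C.~H. Cashen, \emph{Splitting line patterns in free groups}, Algebr. Geom. Topol. 16 (2016), 621--673.

\bibitem{CMac} C.~H. Cashen and N.~Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011), 1419--1475.

\bibitem{CMar} C.~H. Cashen and A.~Martin, \emph{Quasi-isometries between groups with two-ended splittings}, Math. Proc. Cambridge Philos. Soc. 162 (2017), 249--291.

\bibitem{Dani} P.~Dani, \emph{The large-scale geometry of right-angled Coxeter groups}, arXiv:1807.08787.

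\bibitem{DT} P.~Dani and A.~Thomas, \emph{Bowditch's JSJ tree and the quasi-isometry classification of certain Coxeter groups}, with an appendix written jointly with C.~Cashen, J. Topol. 10 (2017), 1066--1106.

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{Deo} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem{Ed} A.~Edletzberger, \emph{Quasi-isometries for certain right-angled Coxeter groups}, Groups Geom. Dyn.; arXiv:2112.10463.

\bibitem{Fio} E.~Fioravanti, \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}, arXiv:2608.28348.

\bibitem{GLcyl} V.~Guirardel and G.~Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. 15 (2011), 977--1012.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

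\bibitem{HST} G.~C. Hruska, E.~Stark and H.~C. Tran, \emph{Surface group amalgams that (don't) act on $3$-manifolds}, Amer. J. Math. 142 (2020), 885--921.

\bibitem{Kra} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups Geom. Dyn. 3 (2009), 71--171.

\bibitem{Mih} M.~Mihalik, \emph{JSJ-decompositions of Coxeter groups over virtually abelian splittings}, arXiv:0804.3963.

\bibitem{MT} M.~Mihalik and S.~Tschantz, \emph{Visual decompositions of Coxeter groups}, Groups Geom. Dyn. 3 (2009), 173--198.

\bibitem{Pap} P.~Papasoglu, \emph{Quasi-isometry invariance of group splittings}, Ann. of Math. (2) 161 (2005), 759--830.

\bibitem{PW} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries between groups with infinitely many ends}, Comment. Math. Helv. 77 (2002), 133--144.

\bibitem{SW} S.~Shepherd and D.~J. Woodhouse, \emph{Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups}, arXiv:2007.10034.

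\bibitem{Why} K.~Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999), 93--112.

\end{thebibliography}

\end{document}
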